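\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\CCD}{\mathrm{CD}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Deg}{\mathrm{Deg}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title[A maximum principle proof of the Liouville theorem]{A maximum principle proof of the Liouville theorem on manifolds and graphs with non-negative Bakry--\'Emery curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hua \cite{Hua19} showed, by means of the heat semigroup, that bounded harmonic functions are constant on a graph satisfying $\CCD(0,\infty)$, provided that the Laplacian is bounded or the graph is complete with non-degenerate measure. We give a short, self-contained proof of this theorem from an elementary maximum principle for $1-t\Delta$. The method also yields Brighton's theorem for weighted manifolds, and shows that completeness can be dropped from Hua's hypotheses.
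\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Yau \cite{Yau75}, a complete Riemannian manifold of non-negative Ricci curvature carries no non-constant positive harmonic function, and hence no non-constant bounded one. The quantitative forms of this result, due to Cheng and Yau \cite{CY75} and Li and Yau \cite{LY86}, depend on the dimension. The statement about bounded functions survives without a dimension bound, both on weighted manifolds and on graphs. The purpose of this note is to prove it by an elementary elliptic argument.

We begin with manifolds. Let $(M,g)$ be a connected Riemannian manifold, $V\in C^\infty(M)$ and $d\nu=e^{-V}d\vol$. Put
$$\Delta_V=\Delta-\langle\nabla V,\nabla\,\cdot\,\rangle,\qquad \Ric_V=\Ric+\nabla^2V,$$
and call $f$ \emph{$V$-harmonic} if $\Delta_Vf=0$.

\begin{thm}[Brighton \cite{Bri13}]\label{thm:manifold}
If $(M,g)$ is complete and $\Ric_V\geq0$, then every bounded $V$-harmonic function is constant.
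\end{thm}

Brighton obtained this from a local gradient estimate. Hua \cite{Hua19} deduced it from the reverse Poincar\'e inequality and the stochastic completeness of the heat semigroup.

Our argument is motivated by the following observation. Let $f$ be $V$-harmonic with $|f|\leq1$, and let $t>0$. Since $\Delta_V|\nabla f|^2\geq0$ and $\Delta_V(f^2)=2|\nabla f|^2$,
$$(1-t\Delta_V)\Big(|\nabla f|^2-\frac{1-f^2}{t}\Big)\leq0.$$
A maximum principle would give $|\nabla f|^2\leq1/t$ for all $t$, but we have no control of $\nabla f$ at infinity. We therefore replace $f$, in the gradient term only, by the finite energy solution of $u-t\Delta_Vu=\eta f$, where $\eta$ is a cut-off function. The maximum principle then applies, and it also shows that $u\to f$ as $\eta\to1$.

We turn to graphs, where $V$ denotes the vertex set. A \emph{weighted graph} $G=(V,E,m,\mu)$ consists of a connected, locally finite, undirected graph $(V,E)$, vertex weights $m(x)>0$, and weights $\mu_{xy}=\mu_{yx}$ which are positive if $\{x,y\}\in E$ and zero otherwise. Let $C_0(V)$ be the space of finitely supported functions. For $f,g:V\to\R$ set
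\begin{align*}
\Delta f(x)&=\frac1{m(x)}\sum_y\mu_{xy}(f(y)-f(x)),\\
\Gamma(f,g)(x)&=\frac1{2m(x)}\sum_y\mu_{xy}(f(y)-f(x))(g(y)-g(x)),
\end{align*}
and $\Gamma(f)=\Gamma(f,f)$, so that $\Delta(f^2)=2f\Delta f+2\Gamma(f)$. A function $f$ is \emph{harmonic} if $\Delta f=0$.

Following \cite{HL17}, we call $m$ \emph{non-degenerate} if $\inf_Vm>0$, and $G$ \emph{complete} if there are $\eta_k\in C_0(V)$, $k\geq1$, with
\begin{equation}\label{eq:cutoff}
0\leq\eta_k\uparrow1\ \text{ pointwise},\qquad\Gamma(\eta_k)\leq\frac1k.
\end{equation}
The assumption $(A)$ of \cite{Hua19} is that at least one of the following two conditions is met.
\begin{enumerate}
\item[$(A_1)$] The function $\Deg(x):=\frac1{m(x)}\sum_y\mu_{xy}$ is bounded; equivalently, $\Delta$ is bounded on $\ell^2(V,m)$.
\item[$(A_2)$] $G$ is complete and has non-degenerate measure.
\end{enumerate}
The curvature condition $\CCD(0,\infty)$ of Bakry and \'Emery \cite{BE85}, see \cite{Sch99,LY10} for graphs, reads
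\begin{equation}\label{eq:CD}
\Delta\Gamma(u)\geq2\Gamma(u,\Delta u)\qquad\text{for all }u:V\to\R.
\end{equation}
Our main aim is a simple proof of the next theorem.

\begin{thm}[Hua \cite{Hua19}]\label{thm:main}
On a weighted graph satisfying $(A)$ and $\CCD(0,\infty)$, every bounded harmonic function is constant.
\end{thm}

The proof in \cite{Hua19} is the only one we know that covers the whole of $(A)$. It starts from the bound $\Gamma(P_th)\leq P_t\Gamma(h)$ for the heat semigroup, due to Lin and Liu \cite{LL15} under $(A_1)$ and to Hua and Lin \cite{HL17} under $(A_2)$. The latter case takes a Caccioppoli inequality and a series of summability estimates. From this bound one derives the reverse Poincar\'e inequality and stochastic completeness, and finally one invokes the uniqueness of bounded solutions of the heat equation. Keller and M\"unch \cite{KM18} later proved the semigroup bounds under an ellipticity condition which is independent of $(A)$. For more restricted classes of graphs, $\CCD(0,\infty)$ is now known to imply even a Harnack inequality \cite{GHH26,DLZ26}.

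We use none of these results. For $t>0$ and $h\in C_0(V)$, the Riesz representation theorem provides a finite energy solution $u=R_th$ of $u-t\Delta u=h$, see Section~\ref{sec:graph}. Curvature enters only through the following comparison.

\begin{thm}\label{thm:comparison}
Let $G$ satisfy $\CCD(0,\infty)$, and suppose that $(A_1)$ holds or $m$ is non-degenerate. Then for $t>0$, $h\in C_0(V)$ and $b:V\to[0,\infty)$,
$$\Gamma(h)\leq b-t\Delta b\ \text{ on }V\quad\Longrightarrow\quad\Gamma(R_th)\leq b\ \text{ on }V.$$
\end{thm}

This is a resolvent counterpart of the semigroup gradient bound. It is much easier to prove, because the only summability required, $\Gamma(R_th)\in\ell^1(V,m)$, is part of the definition of $R_th$.

Several ideas below are borrowed. Adding the square of a function to a squared gradient is Bernstein's classical device. Our maximum principles are variants of the $L^p$ and $\ell^p$ uniqueness results of Yau \cite{Yau76} and Keller and Lenz \cite{KL12}. The proof that $R_t\eta_k\to1$ is a resolvent version of Bakry's argument for stochastic completeness \cite{Bak86}, which was carried over to graphs in \cite{HL17}. The approximation of $f$ by $\eta_kf$ and the final limit $t\to\infty$ are as in \cite{Hua19}. A maximum principle for $\Gamma(f)$ appears in \cite{HM22}, where Theorem~\ref{thm:main} is an input.

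Theorem~\ref{thm:comparison} does not assume completeness, and this has a by-product.

\begin{thm}\label{thm:complete}
A weighted graph with non-degenerate measure satisfying $\CCD(0,\infty)$ is complete. Hence Theorem~\ref{thm:main} remains true with $(A_2)$ weakened to $\inf_Vm>0$.
\end{thm}

In particular, the Liouville theorem holds for all $\CCD(0,\infty)$ graphs with $m\equiv1$. Whether completeness is needed in \cite{HL17} was asked by Hua and M\"unch \cite{HM17}, who treated birth-death chains with $m\equiv1$.

Section~\ref{sec:manifold} deals with manifolds. Section~\ref{sec:graph}, which does not depend on it, contains the entire proof of Theorems~\ref{thm:main} and~\ref{thm:comparison}. Theorem~\ref{thm:complete} is proved in Section~\ref{sec:complete} and is not used elsewhere.

\section{Proof of Theorem~\ref{thm:manifold}}\label{sec:manifold}

Since $M$ is complete, there are $\eta_k\in C_0^\infty(M)$ with $0\leq\eta_k\uparrow1$ and $|\nabla\eta_k|\leq1/k$. Fix $t>0$ and write $L=1-t\Delta_V$. For $h\in C_0^\infty(M)$, the Riesz theorem in $W^{1,2}(M,\nu)$ and elliptic regularity give a smooth solution $u=R_th$ of $Lu=h$, linear in $h$, with $u,|\nabla u|\in L^2(\nu)$.

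\begin{lemma}\label{lem:manifold}
Let $v,b\in C^\infty(M)$ and $h\in C_0^\infty(M)$.
\begin{enumerate}
\item[(a)] If $Lv\leq0$ and $v_+:=\max\{v,0\}\in L^2(\nu)$, then $v\leq0$.
\item[(b)] If $\Ric_V\geq0$, $b\geq0$ and $|\nabla h|\leq Lb$, then $|\nabla R_th|\leq b$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Testing $Lv\leq0$ against $\eta_k^2v_+$ gives
$$\int\big(\eta_k^2v_+^2+t|\nabla(\eta_kv_+)|^2\big)\,d\nu\leq t\int v_+^2|\nabla\eta_k|^2\,d\nu\to0,\qquad k\to\infty.$$

(b) Let $u=R_th$, $\eps>0$ and $w=(|\nabla u|^2+\eps^2)^{1/2}$. By Bochner's formula,
$$w\Delta_Vw+|\nabla w|^2=|\nabla^2u|^2+\langle\nabla u,\nabla\Delta_Vu\rangle+\Ric_V(\nabla u,\nabla u).$$
As $|\nabla w|\leq|\nabla^2u|$, it follows that
$$wLw\leq w^2-t\langle\nabla u,\nabla\Delta_Vu\rangle=\eps^2+\langle\nabla u,\nabla h\rangle\leq w(\eps+Lb).$$
So (a) applies to $v=w-\eps-b\leq|\nabla u|$. Let $\eps\to0$.
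\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:manifold}]
Let $f$ be $V$-harmonic with $|f|\leq1$. Part (b) with $b=1/k$ gives $|\nabla R_t\eta_k|\leq1/k$, so $R_t\eta_k=\eta_k+t\Delta_VR_t\eta_k\to1$ in distributions. Part (a), applied to $R_t(\eta_k(1\pm f))-(1\pm f)$, gives
$$|R_t(\eta_kf)-f|\leq1-R_t\eta_k.$$
Hence $R_t(\eta_kf)\to f$ in $L^1_{\mathrm{loc}}$. For $b=(2-f^2)/\sqrt t+1/k$ we have
$$Lb\geq\frac1{\sqrt t}+2\sqrt t\,|\nabla f|^2+\frac1k\geq|\nabla f|+\frac1k\geq|\nabla(\eta_kf)|,$$
so $|\nabla R_t(\eta_kf)|\leq2/\sqrt t+1/k$ by (b). Letting $k\to\infty$ yields $|\nabla f|\leq2/\sqrt t$. Since $t$ is arbitrary, $f$ is constant.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:graph}

Fix $t>0$ and write $L=1-t\Delta$. The functions $u\in\ell^2(V,m)$ with $\Gamma(u)\in\ell^1(V,m)$ form a Hilbert space $H$ under
$$\langle u,\varphi\rangle_H=\sum_V\big(u\varphi+t\Gamma(u,\varphi)\big)m.$$
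For $h\in C_0(V)$, let $R_th\in H$ represent the bounded functional $\varphi\mapsto\sum_Vh\varphi m$. Then $R_t$ is linear. Taking for $\varphi$ the indicator function of a vertex shows that $LR_th=h$.

\begin{lemma}[Maximum principle]\label{lem:max}
Suppose that $(A_1)$ holds or $m$ is non-degenerate. If $Lv\leq0$ and $\max\{v,0\}$ lies in $\ell^1(V,m)$ or $\ell^2(V,m)$, then $v\leq0$.
\end{lemma}

\begin{proof}
Let $\eps>0$ and $U=\{v>\eps\}$. Then $\eps\,m(U)\leq\sum_Uvm<\infty$. If $m$ is non-degenerate, $U$ is therefore finite. So in either case $\Deg$ is bounded on $U$, and $\sum_{x,y\in U}\mu_{xy}v(x)<\infty$. Since $v(y)<v(x)$ for $x\in U$ and $y\notin U$,
$$\eps\,m(U)\leq\sum_Uvm\leq t\sum_U(\Delta v)m\leq t\sum_{x,y\in U}\mu_{xy}(v(y)-v(x))=0,$$
the last sum being absolutely convergent and antisymmetric. Thus $U$ is empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
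Let $u=R_th$. By \eqref{eq:CD},
$$L\Gamma(u)\leq\Gamma(u)-2t\Gamma(u,\Delta u)\leq\Gamma(u-t\Delta u)=\Gamma(h)\leq Lb.$$
Apply Lemma~\ref{lem:max} to $v=\Gamma(u)-b$, noting that $v\leq\Gamma(u)\in\ell^1(V,m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f$ be harmonic with $|f|\leq1$, and take $\eta_k$ as in \eqref{eq:cutoff}. Under $(A_1)$ one may use $\eta_k=\max\{1-d/(Dk),0\}$, where $d$ is the combinatorial distance to a fixed vertex and $D=1+\sup\Deg$.

Theorem~\ref{thm:comparison} with $b=1/k$ gives $\Gamma(R_t\eta_k)\leq1/k$. So the difference of $R_t\eta_k$ along each edge tends to zero, and by local finiteness
\begin{equation}\label{eq:one}
R_t\eta_k=\eta_k+t\Delta R_t\eta_k\to1\quad\text{pointwise}.
\end{equation}

The functions $v=R_t(\eta_k(1\pm f))-(1\pm f)$ are bounded above by elements of $\ell^2(V,m)$ and satisfy $Lv=(\eta_k-1)(1\pm f)\leq0$. By Lemma~\ref{lem:max} both are non-positive, that is,
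\begin{equation}\label{eq:approx}
|R_t(\eta_kf)-f|\leq1-R_t\eta_k\to0\quad\text{pointwise}.
\end{equation}

Finally, let $b=(1-f^2)/t+2/k$. As $|f|,|\eta_k|\leq1$ and $\Delta f=0$,
$$\Gamma(\eta_kf)\leq2\Gamma(f)+2\Gamma(\eta_k)\leq\Delta(f^2)+\frac2k\leq Lb.$$
Theorem~\ref{thm:comparison} gives $\Gamma(R_t(\eta_kf))\leq1/t+2/k$. By \eqref{eq:approx} and local finiteness, $\Gamma(f)\leq1/t$. Since $t>0$ is arbitrary and $G$ is connected, $f$ is constant.
\end{proof}

\section{Proof of Theorem~\ref{thm:complete}}\label{sec:complete}

We build cut-off functions by truncating a Green function, as is customary in criticality theory (see e.g.\ \cite{KPP18}), then average them over disjoint shells and apply the resolvent. We keep the notation of Section~\ref{sec:graph}, with $t=1$.

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
Let $\phi=R_1\delta$, where $\delta$ is the indicator function of a vertex. By Lemma~\ref{lem:max}, $R_1$ preserves order, so $\phi\geq0$. Since $\Delta\phi\leq\phi$, every neighbor of a zero of $\phi$ is a zero. As $\phi\not\equiv0$, we get $\phi>0$.

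Given $0<s_j\uparrow\infty$, put
$$\xi_j=\min\{1,s_j\phi\},\qquad\chi_j=\max\{2\xi_j-1,0\}.$$
Then $\chi_j\uparrow1$. Moreover $\chi_j\in C_0(V)$, because $\phi\in\ell^2(V,m)$ and $m$ is non-degenerate. We can thus choose the $s_j$ recursively so that $\chi_{j+1}=1$ on the support of $\chi_j$ and at all its neighbors. Along each edge, at most one of the $\chi_j$ is then non-constant.

We have $L\xi_j\geq0$, since $\xi_j$ is the minimum of two functions with this property. Hence
$$L(2\xi_j-\xi_j^2)=2(1-\xi_j)L\xi_j+\xi_j^2+2\Gamma(\xi_j)\geq2\Gamma(\xi_j)\geq\tfrac12\Gamma(\chi_j).$$
The averages $h_n=\frac1n\sum_{j=1}^n\chi_j\in C_0(V)$ increase to $1$ and satisfy
$$\Gamma(h_n)=\frac1{n^2}\sum_{j=1}^n\Gamma(\chi_j)\leq Lb_n,\qquad b_n:=\frac2{n^2}\sum_{j=1}^n(2\xi_j-\xi_j^2).$$
Since $0\leq b_n\leq2/n$, Theorem~\ref{thm:comparison} gives $\Gamma(R_1h_n)\leq2/n$. The functions $R_1h_n\in\ell^2(V,m)$ are non-decreasing in $n$, and they tend to $1$ as in \eqref{eq:one}. Therefore $\eta_k=\max\{2R_1h_{8k}-1,0\}$ is finitely supported and satisfies \eqref{eq:cutoff}.
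\end{proof}

\end{document}
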